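\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \eps {\varepsilon}
\def \cH {\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Nets in Hadamard manifolds exclude conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a net in an $n$-dimensional Hadamard manifold $X$, and let $M$ be a complete $n$-dimensional Riemannian manifold that contains an isometric copy of $L$. How closely must $M$ resemble $X$? This is the metric rigidity problem of Eilat and Klartag in nonpositive curvature. We prove, for every $X$ and with no hypothesis on the curvature or topology of $M$, that every geodesic of $M$ is minimizing. The gaps in $L$ may grow, provided that they are $o(\sqrt r)$ at distance $r$ from a base point. We also show that a net in $X$ remains a net in $M$, and that in negative curvature it determines the sphere at infinity of $M$ and its cross ratio. We do not prove that $M$ is isometric to $X$ in general. Our results reduce that problem to manifolds without conjugate points.
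\end{abstract}

\section{Introduction}

All Riemannian manifolds below are smooth, connected and complete, and $n \geq 2$. A Hadamard manifold is a simply connected manifold of nonpositive sectional curvature. A subset $L$ of a manifold $X$ {\it embeds isometrically} in a manifold $M$ if there is a map $\iota : L \to M$ with
$$
d_M(\iota(p), \iota(q)) = d_X(p,q) \qquad \text{for all } p,q \in L.
$$
Following Eilat and Klartag \cite{EK}, we call $L$ {\it metrically rigid} if every manifold of the same dimension as $X$ in which $L$ embeds isometrically is isometric to $X$. We call $L$ a $\delta$-net if every point of $X$ is at distance less than $\delta$ from $L$.

\medskip
It is proved in \cite{EK} that nets in the Euclidean plane are metrically rigid. The main step is to show that $M$ has no conjugate points, after which the area growth theorem of Bangert and Emmerich \cite{BE} applies. Eilat \cite{E} established this step for nets in $\RR^n$. The introduction of \cite{EK} raises the question of metric rigidity of discrete subsets of Hadamard manifolds. Our main theorem establishes the absence of conjugate points in that full generality, and for thinner sets than nets.

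\medskip
Fix a point $a \in L$. We say that $L \subseteq X$ is a {\it sparse net} if
$$
\frac{d_X(y,L)}{\sqrt{d_X(a,y)}} \longrightarrow 0 \qquad \text{as } d_X(a,y) \to \infty.
$$
This does not depend on $a$, and it holds for every net.

\begin{theorem}
Let $L$ be a sparse net in an $n$-dimensional Hadamard manifold $X$. If $L$ embeds isometrically in an $n$-dimensional manifold $M$, then every geodesic of $M$ is minimizing. In particular, $M$ has no conjugate points and is diffeomorphic to $\RR^n$.
\label{thm_main}
\end{theorem}

No bound on the curvature of $X$ from below is assumed, and $X$ may contain flats. The theorem applies almost surely to a Poisson process of constant intensity in $X$, when $n \geq 3$ and the curvature is bounded below (see Section \ref{sec_lines}). This case is not covered by \cite{E} even for $X = \RR^n$. Some hypothesis on $X$ is needed: in Section \ref{sec_lines} we describe a net in a normed plane that embeds isometrically in a Riemannian plane with conjugate points.

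\medskip
The next theorem says that $M$ has no part that is far from the copy of $L$. For $X = \RR^n$ it is due to Eilat \cite{E}.

\begin{theorem}
In the setting of Theorem \ref{thm_main}, suppose that $L$ is a $\delta$-net. Then every point of $M$ is at distance at most $2n\delta$ from $\iota(L)$. Hence the Gromov--Hausdorff distance between $M$ and $X$ is finite.
\label{thm_net}
\end{theorem}

In negative curvature we can also identify the geometry of $M$ at infinity. We write $\partial X$ for the ideal boundary of $X$ and $(\xi | \eta)_a$ for the Gromov product. A {\it line} is a geodesic that is defined and minimizing on all of $\RR$.

\begin{theorem}
In the setting of Theorem \ref{thm_main}, suppose that the curvature of $X$ is at most $-1$. Then for every $\xi \in \partial X$ the limit
$$
B_\xi(x) = \lim_{L \ni q \to \xi} \big[ d_M(x, \iota(q)) - d_X(a,q) \big] \qquad (x \in M)
$$
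exists. Through each $x \in M$ passes a unique line along which $B_\xi$ decreases at unit speed, and its velocity at $x$ defines a homeomorphism from $\partial X$ onto the unit sphere $S_x M$. If $L$ is a net, then
$$
\min_M \, (B_\xi + B_\eta) = -2 (\xi | \eta)_a \qquad \text{for all distinct } \xi, \eta \in \partial X.
$$
\label{thm_boundary}
\end{theorem}

The last formula says that $M$ and $X$ have the same cross ratio at infinity. Maps that preserve the cross ratio are studied by Biswas \cite{Bi} under the assumption that both spaces are CAT($-1$).

\medskip
Theorem \ref{thm_main} has a consequence for closed manifolds. For $x \in M$ and $\gamma \in \pi_1(M,x)$, let $\ell_{M,x}(\gamma)$ be the length of a shortest loop at $x$ in the class $\gamma$.

\begin{corollary}
Let $N$ and $M$ be closed manifolds of the same dimension, with $N$ nonpositively curved. Suppose that for some $y \in N$ and $x \in M$ an isomorphism $\pi_1(N,y) \to \pi_1(M,x)$ carries $\ell_{N,y}$ to $\ell_{M,x}$. Then $M$ has no conjugate points. If $N$ is an orientable surface of genus at least two, then $M$ is isometric to $N$.
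\label{cor_closed}
\end{corollary}

This is related to the marked length spectrum conjecture of Burns and Katok \cite{BK}. The classical results on that conjecture, such as \cite{CFF, Ha, Ot}, assume that the unknown metric is negatively curved, or at least free of conjugate points. For flat tori, Marques, Neves and Sun \cite{MNS} assume instead that it is close to the flat metric. Corollary \ref{cor_closed} makes no such assumption, but it uses the stronger data of based loops.

\medskip
These results fall short of a full answer to the question of Eilat and Klartag. We do not know whether every net in a Hadamard manifold is metrically rigid, and we prove that $M$ is isometric to $X$ only in the situation of the last assertion of Corollary \ref{cor_closed}.

\medskip
The argument in \cite{E} rests on the fact that, in $\RR^n$, every point of the net lies almost on the segment between two far points in prescribed opposite directions. This fails in hyperbolic space, and we argue differently. Section \ref{sec_excess} contains two estimates in $X$. In Section \ref{sec_poles} we adapt the degree argument of \cite{EK} to show that all geodesics through points of $L$ are lines. The new step is in Section \ref{sec_sources}. There we show that two distant and comparatively close points of $L$ are seen in almost the same direction from any fixed point of $M$. The proof exchanges the ends of two crossing geodesics, a device familiar from optimal transport and Aubry--Mather theory. A second degree argument proves Theorem \ref{thm_main} in Section \ref{sec_lines}. Theorems \ref{thm_net} and \ref{thm_boundary} are proved in Sections \ref{sec_fill} and \ref{sec_infinity}.

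\section{The excess function of a Hadamard manifold}
\label{sec_excess}

Throughout the paper $X$ is an $n$-dimensional Hadamard manifold and $L \subseteq X$ is a sparse net containing $a$. We write $|y| = d_X(a,y)$ and
$$
\omega(t) = \sup \{ d_X(y,L) : |y| \leq t \},
$$
so that $\omega(t) = o(\sqrt t)$ as $t \to \infty$.

\medskip
We use the following standard facts, see \cite{BGS} and \cite[Chapter II.8]{BH}. The space $X \cup \partial X$ is compact and metrizable. For $y \in X$, the map that sends $\xi \in \partial X$ to the unit vector at $y$ pointing to $\xi$ is a homeomorphism onto $S_y X$. The map $\exp_y^{-1}$ is $1$-Lipschitz. If $q_k \to \xi$, then $d_X(\cdot, q_k) - |q_k|$ converges locally uniformly to the Busemann function $b_\xi$, normalized by $b_\xi(a) = 0$. This function is convex and $C^1$, and $-\nabla b_\xi(y)$ is the unit vector pointing to $\xi$. Convexity gives
\begin{equation}
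b_\xi(z) \geq b_\xi(y) - d_X(y,z) \cos \angle_y(z,\xi) \qquad \text{for all distinct } y,z \in X.
\label{eq_convex}
\end{equation}
For a fixed $p \in X$ and for $\xi \in \partial X$, let $\xi^* \in \partial X$ be the other end of the line through $p$ that ends at $\xi$.

\begin{lemma}
For every $p \in X$ and $\xi \in \partial X$ there are points $q_k \in L$ with $q_k \to \xi^*$ and
$$
d_X(p,q_k) - \big( b_\xi(q_k) - b_\xi(p) \big) \longrightarrow 0.
$$
In particular, every point of $\partial X$ is a limit of points of $L$.
\label{lem_behind}
\end{lemma}

\begin{proof}
Let $y_k$ be the point at distance $k$ from $p$ on the ray to $\xi^*$. Choose $q_k \in L$ with $\eps_k := d_X(y_k,q_k) = o(\sqrt k)$, and set $\alpha_k = \angle_p(q_k, \xi^*)$. Since $\exp_p^{-1}$ is $1$-Lipschitz, $\alpha_k \leq \arcsin(\eps_k / k) = o(k^{-1/2})$ for large $k$. Thus $q_k \to \xi^*$. We have $\angle_p(q_k,\xi) = \pi - \alpha_k$, so (\ref{eq_convex}) gives
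$$
0 \leq d_X(p,q_k) - \big( b_\xi(q_k) - b_\xi(p) \big) \leq (k + \eps_k)(1 - \cos \alpha_k) \longrightarrow 0. \qedhere
$$
\end{proof}

For $\xi \in \partial X$ define the {\it excess}
$$
e_\xi(y) = |y| - b_\xi(y) \geq 0.
$$
It measures the cost of a detour through $a$ on the way from $y$ to $\xi$. Where the excess is bounded, it varies slowly far from $a$, at a rate that does not depend on $X$ or on $\xi$.

\begin{lemma}
Let $y, y' \in X$ with $y \neq a$ and $d_X(y,y') \leq |y|/2$. Then for every $\xi \in \partial X$,
$$
\left| \sqrt{e_\xi(y')} - \sqrt{e_\xi(y)} \right| \leq \frac{d_X(y,y')}{\sqrt{|y|}}.
$$
\label{lem_excess}
\end{lemma}

\begin{proof}
Let $z \neq a$ and $\theta = \angle_z(a,\xi)$. By (\ref{eq_convex}) we have $0 = b_\xi(a) \geq b_\xi(z) - |z| \cos \theta$, that is, $e_\xi(z) \geq |z| (1 - \cos \theta)$. The gradient of $e_\xi$ at $z$ is the difference of the unit vectors pointing to $\xi$ and to $a$. Therefore
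$$
|\nabla e_\xi(z)|^2 = 2(1 - \cos \theta) \leq \frac{2 e_\xi(z)}{|z|}.
$$
On the segment from $y$ to $y'$ we have $|z| \geq |y|/2$. Hence for every $\eps > 0$ the gradient of $\sqrt{e_\xi + \eps}$ has norm at most $|y|^{-1/2}$ on this segment. Integrate, and let $\eps \to 0$.
\end{proof}

\section{Lines through the points of the net}
\label{sec_poles}

From now on $L$ is isometrically embedded in a manifold $M$ with distance function $d$, and we regard $L$ as a subset of both $X$ and $M$. Convergence of points of $L$ to $\partial X$ always refers to $X$. For the moment the dimension of $M$ is arbitrary. Since a minimizing path has no corners, for $x \in M$ and $u, w \in S_x M$,
\begin{equation}
d(\exp_x u, \exp_x w) \geq 2 \quad \Longrightarrow \quad w = -u.
\label{eq_corner}
\end{equation}

For $q \in L$ set $h_q = d(\cdot, q) - |q|$. This function on $M$ is $1$-Lipschitz and vanishes at $a$. For $\xi \in \partial X$, let $\cH_\xi$ be the set of locally uniform limits of sequences $h_{q_k}$ with $q_k \in L$ and $q_k \to \xi$. It is non-empty by Lemma \ref{lem_behind} and the Arzel\`a--Ascoli theorem. Every $B \in \cH_\xi$ is $1$-Lipschitz and satisfies
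\begin{equation}
B(p) = b_\xi(p) \qquad \text{for all } p \in L.
\label{eq_agree}
\end{equation}
The following proposition is the counterpart of a Euclidean statement in \cite[Section 3]{EK}. There, every $1$-Lipschitz function satisfying (\ref{eq_agree}) may be used. Here we need the smaller class $\cH_\xi$.

\begin{proposition}
For every $p \in L$ there is a continuous map $W_p : \partial X \to S_p M$ such that for all $\xi \in \partial X$:
\begin{enumerate}
\item[(i)] if $q_k \in L$ and $q_k \to \xi$, then the initial velocities of any minimizing geodesics from $p$ to $q_k$ converge to $W_p(\xi)$;
\item[(ii)] $B(\exp_p (t W_p(\xi))) = B(p) - t$ for all $B \in \cH_\xi$ and $t \in \RR$;
\item[(iii)] $W_p(\xi^*) = -W_p(\xi)$.
\end{enumerate}
\label{prop_W}
\end{proposition}

\begin{proof}
Fix $\xi$, and let $q_k^* \to \xi^*$ be given by Lemma \ref{lem_behind}. Let $\sigma_k$ be a minimizing geodesic in $M$ from $p$ to $q_k^*$. Passing to a subsequence, assume that $\dot \sigma_k(0) \to u$. For any $B \in \cH_\xi$ and $t \geq 0$, equation (\ref{eq_agree}) and the choice of $q_k^*$ give
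$$
B(\sigma_k(t)) \geq B(q_k^*) - d(p,q_k^*) + t = B(p) + t - o(1).
$$
Since $B$ is $1$-Lipschitz, it follows that
\begin{equation}
B(\exp_p (tu)) = B(p) + t \qquad \text{for all } t \geq 0 \text{ and } B \in \cH_\xi.
\label{eq_back}
\end{equation}

Now let $q_k \to \xi$, and let $w$ be a limit point of the initial velocities of minimizing geodesics from $p$ to $q_k$. Along a further subsequence, $h_{q_k}$ converges to some $B \in \cH_\xi$. The function $h_{q_k}$ decreases at unit speed along the geodesic to $q_k$. Hence
\begin{equation}
B(\exp_p (tw)) = B(p) - t \qquad \text{for all } t \geq 0.
\label{eq_forward}
\end{equation}
By (\ref{eq_back}), (\ref{eq_forward}) and (\ref{eq_corner}) we have $w = -u$. This proves (i) with $W_p(\xi) = -u$. Every $B \in \cH_\xi$ arises from such a sequence, so (\ref{eq_back}) and (\ref{eq_forward}) give (ii). Applying (i) to $q_k^* \to \xi^*$ gives (iii).

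Finally, let $\xi_j \to \xi$. By (i) we can choose $q_j \in L$ with $q_j \to \xi$ such that the initial velocity of a minimizing geodesic from $p$ to $q_j$ is within $1/j$ of $W_p(\xi_j)$. Applying (i) again, we get $W_p(\xi_j) \to W_p(\xi)$.
\end{proof}

\begin{corollary}
We have $\dim M \geq n$. If $\dim M = n$, then for every $p \in L$ the map $W_p$ has odd degree, every geodesic through $p$ is a line, and $\exp_p$ is a diffeomorphism.
\label{cor_pole}
\end{corollary}

\begin{proof}
Under the identification of $\partial X$ with $S_p X$, the map $W_p$ is continuous and odd. By the Borsuk--Ulam theorem $\dim M \geq n$, and in the case of equality the degree of $W_p$ is odd, so $W_p$ is onto. Then by (ii) every geodesic through $p$ is a line. Thus the cut locus of $p$ is empty.
\end{proof}

For the rest of the paper $\dim M = n$. For $p \in L$ and $x \neq p$, let $\nu_p(x) \in S_x M$ be the initial velocity of the unique geodesic from $x$ to $p$. It depends continuously on $x$, and it is tangent to a line.

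\section{Two distant sources}
\label{sec_sources}

A geodesic from a point of $L$ through a given $x \in M$ need not meet $L$ again. Nevertheless it ends at a point of $\partial X$, and the functions in $\cH_\xi$ are known on $L$. This is enough to compare two such geodesics at $x$.

\begin{lemma}
Let $x \in M$ and $R = d(a,x)$. Let $p, p' \in L \setminus \{a\}$ be at distance at least $1$ from $x$, and set $t = \min \{ |p|, |p'| \}$. Assume that $d(p,p') \leq t/2$, and write $s = d(p,p') / \sqrt t$. Then
$$
d \big( \exp_x(-\nu_p(x)), \, \exp_x(\nu_{p'}(x)) \big) \geq 2 - 4 s \sqrt{2R} - 2 s^2.
$$
\label{lem_exchange}
\end{lemma}

\begin{proof}
Since $W_p$ is onto, the geodesic from $p$ to $x$ has initial velocity $W_p(\xi)$ for some $\xi \in \partial X$. Choose $B \in \cH_\xi$. Choose $\xi'$ and $B' \in \cH_{\xi'}$ in the same way for $p'$. By Proposition \ref{prop_W}(ii),
\begin{equation}
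B(p) = B(x) + d(p,x), \qquad B'(p') = B'(x) + d(p',x).
\label{eq_tight}
\end{equation}
Since $B(a) = 0$, we have $|B(x)| \leq R$. Hence by (\ref{eq_agree}),
\begin{equation}
e_\xi(p) = |p| - d(p,x) - B(x) \leq 2R, \qquad \text{and likewise} \qquad e_{\xi'}(p') \leq 2R.
\label{eq_bounded}
\end{equation}

Consider the losses that result from exchanging the two geodesics at $x$:
$$
\lambda = d(p',x) + B(x) - B(p'), \qquad \lambda' = d(p,x) + B'(x) - B'(p).
$$
Both are nonnegative, because $B$ and $B'$ are $1$-Lipschitz. By (\ref{eq_tight}), their sum involves only values at points of $L$:
\begin{align*}
\lambda + \lambda' &= B(p) - B(p') + B'(p') - B'(p) \\
&= \big[ e_\xi(p') - e_\xi(p) \big] + \big[ e_{\xi'}(p) - e_{\xi'}(p') \big].
\end{align*}
By Lemma \ref{lem_excess} and (\ref{eq_bounded}), each bracket is at most $2 s \sqrt{2R} + s^2$. Therefore
\begin{equation}
\lambda \leq 4 s \sqrt{2R} + 2 s^2.
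\label{eq_loss}
\end{equation}

Let $y = \exp_x(-\nu_p(x))$ and $y' = \exp_x(\nu_{p'}(x))$. The point $y$ lies on the line from $p$ through $x$, one unit beyond $x$, so $B(y) = B(x) - 1$. The point $y'$ lies on the segment from $x$ to $p'$, so
$$
B(y') \geq B(p') - (d(p',x) - 1) = B(x) + 1 - \lambda.
$$
Thus $d(y,y') \geq B(y') - B(y) \geq 2 - \lambda$, and the lemma follows from (\ref{eq_loss}).
\end{proof}

To pass from this estimate to a statement about angles, we need the geometry of $M$ only on a fixed compact set. This is why no curvature bound on $M$ is required.

\begin{corollary}
Let $K \subseteq M$ be compact. Let $p_k, p_k' \in L$ satisfy $|p_k| \to \infty$ and $d(p_k,p_k') = o(\sqrt{|p_k|})$. Then
$$
\sup_{x \in K} |\nu_{p_k}(x) - \nu_{p_k'}(x)| \longrightarrow 0.
$$
\label{cor_close}
\end{corollary}

\begin{proof}
Otherwise, along a subsequence there are points $x_k \to x$ in $K$ with $\nu_{p_k}(x_k) \to w$ and $\nu_{p_k'}(x_k) \to w'$, where $w \neq w'$. Lemma \ref{lem_exchange} applies for large $k$, with $R$ bounded and $s \to 0$. In the limit it gives $d(\exp_x(-w), \exp_x w') \geq 2$, which contradicts (\ref{eq_corner}).
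\end{proof}

\section{Every geodesic is a line}
\label{sec_lines}

We now interpolate between the vectors $\nu_p(x)$, as $p$ ranges over the points of $L$ near a large sphere in $X$.

\begin{proposition}
For every $x \in M$ and $w \in S_x M$ there are points $p_k \in L$ with $|p_k| \to \infty$ and $\nu_{p_k}(x) \to w$.
\label{prop_dense}
\end{proposition}

\begin{proof}
Let $c : [0,1] \to M$ be a geodesic from $a$ to $x$, and let $K$ be its image. For $t > 0$ and $\xi \in \partial X$, let $y_t(\xi)$ be the point at distance $t$ from $a$ on the ray in $X$ to $\xi$.

For each $t$, choose a finite continuous partition of unity $(\varphi_i)$ on the sphere $\{ |y| = t \}$, with $\varphi_i$ supported within distance $1$ of a point $y_i$ of this sphere. Choose $p_i \in L$ with $d_X(y_i,p_i) \leq \omega(t) + 1$. We call $p_i$ {\it active} at $\xi$ if $\varphi_i(y_t(\xi)) > 0$. In that case
\begin{equation}
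d_X(p_i, y_t(\xi)) \leq \omega(t) + 2 = o(\sqrt t).
\label{eq_active}
\end{equation}
For large $t$ no $p_i$ lies in $K$, and we may define a continuous map
$$
V_t(\tau,\xi) = \sum_i \varphi_i(y_t(\xi)) \, \nu_{p_i}(c(\tau)) \in T_{c(\tau)} M \qquad (0 \leq \tau \leq 1, \ \xi \in \partial X).
$$
Let $\eps_t$ be the supremum of $|\nu_{p_i}(z) - \nu_{p_j}(z)|$ over all $z \in K$ and all pairs $p_i, p_j$ that are active at a common $\xi$. By (\ref{eq_active}) and Corollary \ref{cor_close}, $\eps_t \to 0$ as $t \to \infty$. Hence for large $t$ the map $V_t$ does not vanish, and $U_t = V_t / |V_t|$ satisfies
\begin{equation}
|U_t(\tau,\xi) - \nu_{p_i}(c(\tau))| \leq 2 \eps_t \qquad \text{whenever } p_i \text{ is active at } \xi.
\label{eq_near}
\end{equation}

We claim that $U_t(0,\cdot) \to W_a$ uniformly on $\partial X$. Indeed, let $t_k \to \infty$ and $\xi_k \to \xi$, and let $q_k$ be active at $\xi_k$ for the radius $t_k$. By (\ref{eq_active}) we have $q_k \to \xi$. So $\nu_{q_k}(a) \to W_a(\xi)$ by Proposition \ref{prop_W}(i), and $U_{t_k}(0,\xi_k) \to W_a(\xi)$ by (\ref{eq_near}). This proves the claim.

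By Corollary \ref{cor_pole}, the map $U_t(0,\cdot)$ therefore has odd degree for large $t$. After parallel transport along $c$, the map $U_t$ is a homotopy between $U_t(0,\cdot)$ and $U_t(1,\cdot) : \partial X \to S_x M$. So the latter has odd degree, and it takes the value $w$. By (\ref{eq_near}), $w$ is within $2 \eps_t$ of some $\nu_{p_i}(x)$ with $|p_i| \geq t - \omega(t) - 1$. Let $t \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Each vector $\nu_p(x)$ is tangent to a line, and a limit of lines is a line. By Proposition \ref{prop_dense}, every unit vector is tangent to a line. Hence there are no conjugate points, and $\exp_x$ is a diffeomorphism for every $x \in M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_closed}]
Identify the two fundamental groups, and let $\tilde y$ and $\tilde x$ be lifts of the base points to the universal covers. The orbit of $\tilde y$ is a net in the Hadamard manifold $\tilde N$, and
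$$
d(\gamma \tilde y, \gamma' \tilde y) = \ell_{N,y}(\gamma^{-1} \gamma') = \ell_{M,x}(\gamma^{-1} \gamma') = d(\gamma \tilde x, \gamma' \tilde x).
$$
By Theorem \ref{thm_main}, $M$ has no conjugate points.

In both manifolds closed geodesics now lift to lines. So the length of a closed geodesic freely homotopic to $\gamma$ is $\lim_k \ell(\gamma^k)/k$, and the marked length spectra agree. For surfaces, the isomorphism is induced by a diffeomorphism. Croke, Fathi and Feldman \cite{CFF} proved that on a closed surface of genus at least two, a metric of nonpositive curvature and a metric without conjugate points are isometric if they have the same marked length spectrum. This gives the last assertion.
\end{proof}

We close this section with the two examples mentioned in the introduction.

\medskip
{\it Poisson processes.} Suppose that $n \geq 3$ and that the curvature of $X$ is bounded below. By volume comparison, for $t \geq 1$ the ball $\{ |y| \leq t \}$ is covered by at most $e^{Ct}$ unit balls, and every ball of radius $r$ has at least the Euclidean volume. So a Poisson process of constant intensity misses a given ball of radius $A t^{1/n}$ with probability at most $e^{-c A^n t}$. Take $A$ large and apply the Borel--Cantelli lemma over integer $t$. Almost surely $\omega(t) = O(t^{1/n})$, and the process is a sparse net.

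\medskip
{\it Normed planes.} Give $\RR^2$ the metric $ds^2 + f(s)^2 d\theta^2$ with $f(s) = 2 - \cos 2\pi s$. For $|c| \leq 1$ the function
$$
u_c(s,\theta) = c \theta + \int_0^s \sqrt{1 - c^2/f^2}
$$
has a gradient of unit length. For $|c| < 1$, its gradient lines advance in $\theta$ by $\int_0^1 c f^{-1} (f^2 - c^2)^{-1/2}$ when $s$ increases by $1$, and this quantity takes every real value. For $c = \pm 1$, the line $s = 0$ is a gradient line. Using also the symmetry $s \mapsto -s$, we see that the distance from the origin to $(k,j) \in \ZZ^2$ equals
$$
\| (k,j) \| = \max_{|c| \leq 1} \Big( c j + |k| \int_0^1 \sqrt{1 - c^2/f^2} \Big).
$$
This formula defines a norm on $\RR^2$. By periodicity, the net $\ZZ^2$ in this normed plane embeds isometrically in our surface. However, the curvature is a positive constant along the geodesic $s = 1/2$, so this geodesic has conjugate points.

\section{The net fills the manifold}
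\label{sec_fill}

For Theorem \ref{thm_net} we use the construction of Eilat \cite[Section 2]{E}, which extends a map from the vertices of a triangulation by geodesic cones and then applies the Borsuk--Ulam theorem.

\begin{proof}[Proof of Theorem \ref{thm_net}]
Fix $\eps > 0$. Take a locally finite triangulation of $X$ with simplices of diameter at most $\eps$, and order its vertices. For each vertex $v$ choose $\tilde v \in L$ with $d_X(v, \tilde v) < \delta$, and set $\Phi(v) = \tilde v \in M$. Extend $\Phi$ by induction on the dimension. On a simplex with vertices $v_0 < \dots < v_k$, and for $z$ in the face opposite to $v_0$, put
$$
\Phi \big( (1 - \tau) v_0 + \tau z \big) = \exp_{\tilde v_0} \big( \tau \exp_{\tilde v_0}^{-1} \Phi(z) \big) \qquad (0 \leq \tau \leq 1),
$$
in barycentric coordinates. This agrees with the definition on every proper face, so we obtain a continuous map $\Phi : X \to M$.

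Since $d(\tilde v_0, \tilde v_1) \leq 2\delta + \eps$, induction shows that the image of the simplex lies within distance $k(2\delta + \eps)$ of $\tilde v_0$. Thus $\Phi(X)$ lies within distance $n(2\delta + \eps)$ of $L$, and for some constant $C$,
\begin{equation}
| d(\Phi(y), \Phi(y')) - d_X(y,y') | \leq C \qquad \text{for all } y, y' \in X.
\label{eq_rough}
\end{equation}
It remains to show that $\Phi$ is onto, since $\eps$ is arbitrary.

Suppose that $x \notin \Phi(X)$. For $t \geq 0$ and $v \in S_a X$, let $F_t(v) \in S_x M$ be the direction from $x$ to $\Phi(\exp_a (tv))$, where $\exp_a$ is taken in $X$. By Theorem \ref{thm_main} this is continuous in $(t,v)$. Since $F_0$ is constant, every $F_t$ has degree zero.

By (\ref{eq_rough}), the two points $\Phi(\exp_a(\pm tv))$ are at distance at least $2t - C$ from each other. Their distances from $x$ both lie within $C + d(x,\Phi(a))$ of $t$. For large $t$ they therefore cannot lie on one ray from $x$, so $F_t(v) \neq F_t(-v)$ for all $v$. Normalizing $F_t(v) - \tau F_t(-v)$ for $0 \leq \tau \leq 1$ then gives a homotopy from $F_t$ to an odd map. An odd map has odd degree, which is a contradiction.
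\end{proof}

\section{The sphere at infinity in negative curvature}
\label{sec_infinity}

In this section the curvature of $X$ is at most $-1$. The function
$$
g(p,q) = 2 (p|q)_a = |p| + |q| - d_X(p,q)
$$
then extends continuously to $(X \cup \partial X)^2$, with values in $[0,\infty]$, and it is infinite exactly on the diagonal of $\partial X$, see \cite{Bo}. For $p \in X$ and $\xi \in \partial X$ we have $g(p,\xi) = e_\xi(p)$. The triangle inequality in $M$ gives $h_p + h_q \geq -g(p,q)$ for $p,q \in L$. Hence
\begin{equation}
B + B' \geq -g(\xi,\eta) \qquad \text{for all } B \in \cH_\xi \text{ and } B' \in \cH_\eta.
\label{eq_gromov}
\end{equation}

\begin{lemma}
For every $\xi \in \partial X$ the set $\cH_\xi$ consists of a single function.
\label{lem_unique}
\end{lemma}

\begin{proof}
Fix $x \in M$ and $B = \lim h_{q_k} \in \cH_\xi$, where $q_k \to \xi$. The geodesic from $q_k$ to $x$ has initial velocity $W_{q_k}(\eta_k)$ for some $\eta_k \in \partial X$. Choose $B_k \in \cH_{\eta_k}$. By Proposition \ref{prop_W}(ii),
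$$
B_k(x) = b_{\eta_k}(q_k) - d(q_k,x) = -g(q_k,\eta_k) - h_{q_k}(x).
$$
Pass to a subsequence with $\eta_k \to \eta$ and $B_k \to B'$ locally uniformly. A diagonal argument shows that $B' \in \cH_\eta$. In the limit,
$$
B(x) + B'(x) = -g(\xi,\eta).
$$
By (\ref{eq_gromov}), every $\tilde B \in \cH_\xi$ satisfies $\tilde B(x) \geq B(x)$. As $B$ and $x$ were arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
The limit $B_\xi$ exists by Lemma \ref{lem_unique} and the Arzel\`a--Ascoli theorem.

Fix $x \in M$. If $q_k \to \xi$ and $\nu_{q_k}(x) \to w$, then
\begin{equation}
B_\xi(\exp_x (tw)) = B_\xi(x) - t \qquad \text{for all } t \in \RR,
\label{eq_calibrated}
\end{equation}
because $h_{q_k}$ decreases at unit speed along the whole half-line that passes through $x$ and ends at $q_k$. If $w$ and $w'$ both satisfy (\ref{eq_calibrated}), then $d(\exp_x(-w), \exp_x w') \geq 2$, so $w = w'$ by (\ref{eq_corner}). Thus (\ref{eq_calibrated}) defines a unique vector $W_x(\xi)$, and $\nu_q(x) \to W_x(\xi)$ as $q \to \xi$.

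The map $W_x$ is continuous, by the argument at the end of the proof of Proposition \ref{prop_W}. It is onto by Proposition \ref{prop_dense} and the compactness of $X \cup \partial X$. If $W_x(\xi) = W_x(\eta)$, then $B_\xi + B_\eta$ tends to $-\infty$ along a ray, and (\ref{eq_gromov}) forces $\xi = \eta$. So $W_x$ is a homeomorphism.

Finally, let $L$ be a $\delta$-net and $\xi \neq \eta$. Choose $q_k \to \xi$ and $p_k \to \eta$ in $L$. The numbers $g_k = g(p_k,q_k)$ are bounded. Let $z_k$ be the point at distance $|p_k| - g_k/2$ from $p_k$ on the segment from $p_k$ to $q_k$ in $M$. Then
\begin{equation}
h_{p_k}(z_k) + h_{q_k}(z_k) = -g_k.
\label{eq_attained}
\end{equation}
By Theorem \ref{thm_net} there is $r_k \in L$ with $d(r_k,z_k) \leq 2n\delta + 1$. Both for $r = r_k$ and for $r = a$, the quantities
$$
d_X(p_k,r) + d_X(r,q_k) - d_X(p_k,q_k) \qquad \text{and} \qquad d_X(p_k,r) - |p_k|
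$$
are bounded in $k$. Since $X$ is Gromov hyperbolic, the first bound places $r_k$ and $a$ within bounded distance of the segment from $p_k$ to $q_k$ in $X$, see \cite[Chapter III.H]{BH}. The second bound places them near the same point of this segment. So the sequence $z_k$ is bounded in $M$, and it has a limit point $z$. By (\ref{eq_attained}), $B_\xi(z) + B_\eta(z) = -g(\xi,\eta)$. Together with (\ref{eq_gromov}), this proves the formula for the minimum.
\end{proof}

\end{document}
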